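\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{pro}[fed]{Proposition}
\newtheorem{rem}[fed]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}{\mathcal{P}(p)}
\newcommand{\ep}{\mathcal{E}_p}
\newcommand{\lp}{\mathcal{L}_p}
\newcommand{\ue}{\mathcal{U}_\eps}
\newcommand{\disc}{\Delta^+(p)}
\newcommand{\Proof}{\noindent Proof. }
\newcommand{\QED}{\hfill$\square$\medskip}
\DeclareMathOperator{\arsinh}{arsinh}

\title{\scshape Short geodesics in the projective spaces of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
Andruchow, Corach and Stojanoff proved uniqueness and minimality of geodesics for the spherical and non-Euclidean metrics on the projective space of a C$^*$-algebra. We give a short, self-contained proof which takes place entirely inside the algebra. Spherical minimality follows from the subadditivity of the norm, through a law of cosines for symmetries. Non-Euclidean minimality follows from the submultiplicativity of the norm. In both cases the geodesic is determined by a principal logarithm.
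\end{quote}

\section{Introduction}

The length of curves of projections has been studied by Porta and Recht \cite{PR}, Phillips \cite{Ph} and Brown \cite{Br}, and that of curves of positive elements by Corach, Porta and Recht \cite{CPR2}. Andruchow, Corach and Stojanoff \cite{ACS} placed both geometries in one space, the projective space $\proj$ attached to a projection $p$, extending a construction of Schwarz and Zaks for matrices.

The main result of \cite{ACS} has two halves. The spherical half (Theorem 3.5 and Proposition 3.7 there) says that points at spherical distance less than $\pi/2$ are joined by exactly one minimal geodesic. It also computes this distance, and shows that the exponential map is a diffeomorphism up to that radius. The non-Euclidean half (the final theorem of Section 6 there) identifies a disc $\disc\subseteq\proj$ metrically with a space of positive elements, and gives a unique geodesic, of minimal length, between any two of its points. We prove both halves in full, as Theorems \ref{sph} and \ref{hyp}.

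Let $A$ be a unital C$^*$-algebra, $p\in A$ a projection and $\eps=2p-1$. The difficulty in each half is to bound the length of an arbitrary curve from below. We do it with two formulas. For projections $q,r$ with $\|q-r\|=\sin\theta$, and for $c\ge0$,
\[
\|(2q-1)-c\,(2r-1)\|=|e^{2i\theta}-c| .
\]
For points $[up]$, $[vp]$ of the disc, with $u,v$ unitary for the form defined by $\eps$, the non-Euclidean distance is
\[
E_n([up],[vp])=\log\|u^{-1}v\| .
\]
These reduce the two lower bounds to $\|a+b\|\le\|a\|+\|b\|$ and $\|ab\|\le\|a\|\,\|b\|$, respectively.

Earlier proofs need more. The spherical half is deduced in \cite{ACS} from the minimality theorem of \cite{PR}, an inequality of \cite{Br} and computations with operator matrices. The shortest earlier argument that we know is the method of \cite{PR}: represent $A$ on a Hilbert space, use a suitable vector to map curves into the unit sphere, and invoke the minimality of great circles. Makarov and Seelmann \cite{MS} integrate a differential inequality and then approximate continuous curves by smooth ones. Albeverio and Motovilov \cite{AM} derive Brown's inequality from the extremal property of direct rotations and a spectral bound for products of unitaries. Larotonda \cite{La} treats more general homogeneous spaces of matrices by means of a convexity theorem. Our Lemma \ref{cos} is itself a classical proof of the triangle inequality on a sphere, carried out directly in $A$. So the reduction to a Hilbert sphere disappears, and nothing has to replace it.

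For the disc, \cite{ACS} quotes minimality from the theory of positive elements (see \cite{CPR2}, and Nussbaum \cite{Nu} for general cones), and identifies the two metrics by a separate computation in a chart. Shafrir's treatment of the operator ball, in the appendix of \cite{OST}, uses M\"obius maps and the Carath\'eodory distance. Here a single polar decomposition, Proposition \ref{polar}, yields the parametrization of the disc, the identification of the metrics and the triangle inequality.

We use only the functional calculus. From the earlier papers we take the definitions, including the form of the geodesics issuing from a point, and no result on lengths. The sources of the individual ideas are given in Remarks \ref{credit1} and \ref{credit2}.

\section{The projective space.}

\begin{fed}\rm
Let $\lp$ be the set of $a\in Ap$ such that $a^*a$ is invertible in $pAp$ (equivalently, $ba=p$ for some $b\in pA$). The projective space $\proj$ is obtained from $\lp$ by identifying $a$ with $ah$ for each invertible $h\in pAp$. It has the quotient topology, and $[a]$ is the class of $a$. Put $\ep=\{vv^*: v\in A,\ v^*v=p\}$ and
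\[
\varrho_p:\proj\to\ep,\qquad \varrho_p([a])=a(a^*a)^{-1}a^* ,
\]
where the inverse is taken in $pAp$.
\end{fed}

The class $[a]$ contains $v=a(a^*a)^{-1/2}$, for which $v^*v=p$ and $\varrho_p([v])=vv^*$. Hence $\varrho_p$ has range $\ep$. If also $w^*w=p$ and $ww^*=vv^*$, then $w=v(v^*w)$ with $v^*w$ unitary in $pAp$. So $\varrho_p$ is a bijection.

We write $\log$ for the principal logarithm. It is analytic on the open set of $g\in A$ whose spectrum $\sigma(g)$ misses $(-\infty,0]$, and there $e^{\log g}=g$. Moreover $\log e^x=x$ whenever $\sigma(x)$ lies in the strip $|\mathrm{Im}\,\zeta|<\pi$.

Call $z\in A$ \emph{codiagonal} if $\eps z\eps=-z$. In that case $\sigma(z)=-\sigma(z)$ and $\eps e^z=e^{-z}\eps$, so that
\begin{equation}\label{codiag}
e^z\eps e^{-z}=e^{2z}\eps,\qquad e^zp-pe^z=(\sinh z)\,\eps .
\end{equation}

\begin{lem}\label{log}
If $\sigma(g)$ misses $(-\infty,0]$ and $\eps g\eps=g^{-1}$, then $\log g$ is codiagonal.
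\end{lem}

\Proof $\eps(\log g)\eps=\log(\eps g\eps)=\log(g^{-1})=-\log g$. \QED

\section{The chordal and spherical metrics on $\proj$.}

These metrics, and the C$^\infty$ structure of $\proj$, are by definition transported through $\varrho_p$ from the submanifold $\ep$ of $A$ (see \cite{CPR1}). We may therefore work in $\ep$. Since $\mathcal{E}_q=\ep$ for all $q\in\ep$, any point can serve as the base point $p$.

\begin{fed}\rm
The chordal distance between $q,r\in\ep$ is $\|q-r\|$. A continuous curve $\gamma:[0,1]\to\ep$ has length
\[
\ell(\gamma)=\sup\sum_j\|\gamma(t_j)-\gamma(t_{j-1})\| ,
\]
the supremum running over the partitions of $[0,1]$. The spherical distance $d_r(q,r)$ is the infimum of the lengths of the curves from $q$ to $r$ (infinite if there are none). The geodesics issuing from $p$ are the curves
\[
\gamma_z(t)=e^{tz}pe^{-tz},\qquad t\in[0,1],\quad z=-z^*\ \hbox{ codiagonal}.
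\]
\end{fed}

Two projections satisfy $-1\le q-r\le1$, so we can set
\[
\theta(q,r)=\arcsin\|q-r\|\in[0,\pi/2].
\]

\begin{lem}\label{cos}
For all projections $q_1,r,q_2\in A$,
\[
\theta(q_1,q_2)\le\theta(q_1,r)+\theta(r,q_2).
\]
\end{lem}

\Proof Let $\alpha=\theta(q_1,r)$ and $\beta=\theta(r,q_2)$. We may assume $\alpha+\beta<\pi/2$. Put $s_j=2q_j-1$ and $s=2r-1$. Since $s_1^2=s^2=1$, for every $c\ge0$ we have
\[
(s_1-cs)^2=(1-c)^2+c\,(s_1-s)^2 .
\]
The element $(s_1-s)^2$ is positive, with norm $4\sin^2\alpha$. Taking norms gives the law of cosines
\begin{equation}\label{law}
\|s_1-cs\|^2=(1-c)^2+4c\sin^2\alpha=|e^{2i\alpha}-c|^2 .
\end{equation}
Likewise $\|cs-s_2\|=|c-e^{-2i\beta}|$. Now let $c$ be the point where the segment from $e^{2i\alpha}$ to $e^{-2i\beta}$ meets the real axis, namely $c=\cos(\alpha+\beta)/\cos(\alpha-\beta)>0$. Then
\[
2\|q_1-q_2\|\le\|s_1-cs\|+\|cs-s_2\|=|e^{2i\alpha}-e^{-2i\beta}|=2\sin(\alpha+\beta),
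\]
as required. \QED

\begin{teo}\label{sph}
Let $q\in\ep$, and let $D$ be the set of codiagonal $z=-z^*$ with $\|z\|<\pi/2$.
\begin{enumerate}
\item The map $z\mapsto e^zpe^{-z}$ is a C$^\infty$ diffeomorphism of $D$ onto the ball $\{r\in\ep:\|p-r\|<1\}$.
\item The conditions $\|p-q\|<1$ and $d_r(p,q)<\pi/2$ are equivalent. When they hold, $d_r(p,q)=\arcsin\|p-q\|$.
\item When they hold, exactly one geodesic from $p$ to $q$ has length $d_r(p,q)$. Any other has length at least $\pi/2$.
\end{enumerate}
\end{teo}

\Proof Let $z=-z^*$ be codiagonal. By (\ref{codiag}),
\begin{equation}\label{chord}
\|e^zpe^{-z}-p\|=\|\sinh z\|=\max\{|\sin\tau| : i\tau\in\sigma(z)\}.
\end{equation}
This number is at most $\|z\|$, and equals $\sin\|z\|$ if $\|z\|\le\pi/2$. In particular $D$ is mapped into the ball. Applying (\ref{chord}) to the multiples of $z$ gives $N\sin(\|z\|/N)\le\ell(\gamma_z)\le\|z\|$ for all large integers $N$. Hence $\ell(\gamma_z)=\|z\|$.

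1) Suppose $\|p-q\|<1$. The unitary $g=(2q-1)\eps$ satisfies $\eps g\eps=g^{-1}$ and $\|g-1\|=2\|q-p\|<2$. Thus $-1\notin\sigma(g)$, and $\frac12\log g\in D$ by Lemma \ref{log}. For $z\in D$, (\ref{codiag}) shows that
\[
e^zpe^{-z}=q\iff e^{2z}=g\iff z=\tfrac12\log\big((2q-1)\eps\big).
\]
So the map is bijective. Both it and its inverse are restrictions of analytic maps defined on open subsets of $A$.

2) and 3) Let $\gamma$ be a curve from $p$ to $q$, and let $\kappa>1$. We have $\arcsin x\le\kappa x$ for small $x\ge0$, and $\gamma$ is uniformly continuous. For a fine enough partition, Lemma \ref{cos} therefore gives
\[
\theta(p,q)\le\sum_j\theta(\gamma(t_{j-1}),\gamma(t_j))\le\kappa\,\ell(\gamma).
\]
Hence $\theta(p,q)\le d_r(p,q)$. In particular $d_r(p,q)<\pi/2$ implies $\|p-q\|<1$.

Conversely, let $\|p-q\|<1$ and let $z\in D$ correspond to $q$ under item 1. Then $\ell(\gamma_z)=\|z\|=\theta(p,q)$ by (\ref{chord}). So $\gamma_z$ is minimal and $d_r(p,q)=\theta(p,q)<\pi/2$. Any other geodesic $\gamma_{z'}$ ending at $q$ has $z'\notin D$, and hence has length $\|z'\|\ge\pi/2$. \QED

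\begin{rem}\rm
It also follows that the continuous bijection $\varrho_p$ is a homeomorphism, as shown in \cite{ACS}. Indeed, near $r=vv^*$, where $v^*v=p$, its inverse is $q\mapsto[e^{z(q)}v]$ with $z(q)=\frac12\log((2q-1)(2r-1))$.
\end{rem}

\begin{rem}\label{credit1}\rm
The statement of Lemma \ref{cos} is due to Brown \cite{Br}. Unfolding two angles into a plane is a classical device. It goes back to Euclid (\emph{Elements} XI.20) and is standard for cones over metric spaces \cite[Chapter I.5]{BH}. What we add is that, by (\ref{law}), it applies to the C$^*$-norm itself; we have not seen this use of it elsewhere. The unitary $e^z$ in item 1 is the direct rotation of Davis \cite{Da}, and constructing geodesics from its logarithm is standard since \cite{PR} and \cite{CPR1}.
\end{rem}

\section{The non-Euclidean metric on $\proj$.}

Let $\ue$ be the group of invertible $u\in A$ with $u^{-1}=\eps u^*\eps$. It is closed under adjoints. Let $\ue^+$ be the set of its positive elements. By Lemma \ref{log},
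\begin{equation}\label{pos}
\ue^+=\{e^z : z=z^*\ \hbox{codiagonal}\},
\end{equation}
so $\ue^+$ is closed under real powers.

\begin{fed}\rm
The disc is $\disc=\{[up]:u\in\ue\}\subseteq\proj$. Define $Y:\ue^+\to\disc$ by $Y(\lambda)=[\lambda^{1/2}p]$. For $u,v\in\ue$ put $\rho=\|(1-p)u^*\eps vp\|$. The pseudo-chordal and non-Euclidean distances between $[up]$ and $[vp]$ are
\[
d_{pc}=\frac{\rho}{(1+\rho^2)^{1/2}},\qquad
E_n=\frac12\log\frac{1+d_{pc}}{1-d_{pc}}=\arsinh\rho .
\]
\end{fed}

The next result shows, among other things, that these numbers do not depend on the choice of $u$ and $v$.

\begin{pro}\label{polar}
Let $u,v\in\ue$ and $w=u^{-1}v$. Then
\begin{enumerate}
\item $[wp]=Y(ww^*)$;
\item $\arsinh\rho=\log\|w\|=\frac12\|\log(ww^*)\|$;
\item $[up]=[vp]$ if and only if $\rho=0$, and in that case $w$ is unitary.
\end{enumerate}
\end{pro}

\Proof By (\ref{pos}), $ww^*=e^{2z}$ with $z=z^*$ codiagonal. The element $k=e^{-z}w$ is unitary and lies in $\ue$, so it commutes with $\eps$ and with $p$. Thus $wp=e^zp\,(pkp)$, which gives item 1.

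Put $b=(1-p)e^zp$. Since $u^*\eps=\eps u^{-1}$, we have $\rho=\|(1-p)wp\|=\|b\|$. Since $b^2=0$, we have $|b-b^*|^2=b^*b+bb^*$, and the two summands have product zero. Hence $\|b\|=\|b-b^*\|$. But $b-b^*=e^zp-pe^z$, so (\ref{codiag}) gives
\[
\rho=\|\sinh z\|=\sinh\|z\| .
\]
As $\sigma(z)=-\sigma(z)$, we also have $\|w\|=\|e^z\|=e^{\|z\|}$. This proves item 2.

If $[up]=[vp]$, then $wp\in pAp$ and $\rho=0$. If $\rho=0$, then $z=0$, so $w=k$ and $vp=up\,(pkp)$. \QED

\begin{fed}\rm
For $\mu,\nu\in\ue^+$, and for a piecewise C$^1$ curve $\lambda:[0,1]\to\ue^+$, put
\[
d_+(\mu,\nu)=\|\log(\mu^{-1/2}\nu\mu^{-1/2})\|,\qquad
\ell_+(\lambda)=\int_0^1\|\lambda^{-1/2}\dot\lambda\,\lambda^{-1/2}\|\,dt .
\]
The geodesics issuing from $\mu$ are the curves $t\mapsto\mu^{1/2}e^{2tz}\mu^{1/2}$, with $z=z^*$ codiagonal. By item 1 below, $Y$ transports the smooth homogeneous structure and the geodesics of $\ue^+$ to $\disc$. Lengths in $\disc$ are normalized by $\ell(Y\circ\lambda)=\frac12\ell_+(\lambda)$.
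\end{fed}

\begin{teo}\label{hyp}
Let $\mu,\nu\in\ue^+$, $m=Y(\mu)$ and $n=Y(\nu)$.
\begin{enumerate}
\item $Y$ is a homeomorphism of $\ue^+$ onto $\disc$, and $Y(u\mu u^*)=[u\mu^{1/2}p]$ for all $u\in\ue$.
\item $E_n$ is a $\ue$-invariant metric on $\disc$, and $2E_n(m,n)=d_+(\mu,\nu)$.
\item Exactly one geodesic passes through $m$ at $t=0$ and through $n$ at $t=1$, namely
\[
\gamma_{m,n}(t)=\big[\mu^{1/2}(\mu^{-1/2}\nu\mu^{-1/2})^{t/2}\,p\big].
\]
Its length on $[0,1]$ is $E_n(m,n)$, and no piecewise C$^1$ curve from $m$ to $n$ is shorter.
\end{enumerate}
\end{teo}

\Proof 1) Item 1 of Proposition \ref{polar} holds for every $w\in\ue$. It shows that $Y$ is onto and, with $w=u\mu^{1/2}$, gives the stated formula. If $m=n$, then $\mu^{-1/2}\nu^{1/2}$ is unitary by item 3 of the proposition, so $\mu=\nu$. Thus $Y$ is a continuous bijection.

If $a=uph$ with $u\in\ue$ and $h$ invertible in $pAp$, then $a^*\eps a=h^*h$, and so
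\[
2a(a^*\eps a)^{-1}a^*-\eps=2upu^*-u\eps u^*=uu^*=Y^{-1}([a]).
\]
The left side depends only on $[a]$, and is continuous on the open saturated set of those $a\in\lp$ with $a^*\eps a$ invertible in $pAp$. Hence $Y^{-1}$ is continuous.

2) By Proposition \ref{polar},
\begin{equation}\label{En}
E_n([up],[vp])=\log\|u^{-1}v\| ,
\end{equation}
and this vanishes exactly when $[up]=[vp]$. Invariance is evident. Symmetry follows from $\|w^{-1}\|=\|\eps w^*\eps\|=\|w\|$ for $w\in\ue$. The triangle inequality is
\[
\|u^{-1}v\|\le\|u^{-1}x\|\,\|x^{-1}v\|,\qquad u,x,v\in\ue .
\]
Item 2 of the proposition, with $u=\mu^{1/2}$ and $v=\nu^{1/2}$, gives $2E_n(m,n)=d_+(\mu,\nu)$.

3) The equation $\mu^{1/2}e^{2z}\mu^{1/2}=\nu$ has exactly one selfadjoint solution, $z=\frac12\log(\mu^{-1/2}\nu\mu^{-1/2})$, which is codiagonal by (\ref{pos}). By item 1, the corresponding geodesic of $\disc$ is $[\mu^{1/2}e^{tz}p]=\gamma_{m,n}(t)$. By (\ref{En}), for all real $t,t'$,
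\begin{equation}\label{line}
E_n(\gamma_{m,n}(t),\gamma_{m,n}(t'))=\log\|e^{(t'-t)z}\|=|t'-t|\,E_n(m,n).
\end{equation}

Let $\gamma=Y\circ\lambda$ be a piecewise C$^1$ curve from $m$ to $n$. Since $\log(1+x)=x+O(\|x\|^2)$, we have
\[
d_+(\lambda(t),\lambda(t+\delta))=\delta\,\|\lambda(t)^{-1/2}\dot\lambda(t)\lambda(t)^{-1/2}\|+o(\delta)
\]
as $\delta\downarrow0$, uniformly on each C$^1$ piece. Therefore, along partitions which contain the break points and whose mesh tends to zero,
\[
\ell(\gamma)=\lim\sum_jE_n(\gamma(t_{j-1}),\gamma(t_j)).
\]
Each sum is at least $E_n(m,n)$, by the triangle inequality. For $\gamma=\gamma_{m,n}$ each sum equals $E_n(m,n)$, by (\ref{line}). \QED

\begin{rem}\label{credit2}\rm
The description (\ref{pos}) and the polar decomposition in $\ue$ are well known (see \cite{CPR1}, \cite{CPR2}). Measuring the distance between two cosets by the size of $u^{-1}v$ is also an old idea: it is familiar for $SL_2(\mathbb{R})$, and Friedland and Freitas \cite{FF} use it for the Siegel half plane. Formula (\ref{En}) identifies $E_n$ as a distance of this kind. In the arXiv version of \cite{ACS}, the last expression for $\gamma_{m,n}$ has $\nu^{1/2}$ in place of $\nu$. This is a misprint, and the line before it agrees with our formula.
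\end{rem}

\end{document}
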